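\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{note*}{Note}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Algebraic untwisting on a Seifert surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ince proved that the algebraic untwisting number of a knot equals its
algebraic unknotting number, using Freedman's theorem on Alexander
polynomial-one knots and the work of Borodzik and Friedl on the Blanchfield
form. We give a short proof that uses only Seifert surfaces and linking
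numbers. It shows more: any sequence of generalized crossing changes can be
replaced by a sequence of ordinary crossing changes with the same signs, so
that at every stage the two knots have a Seifert matrix in common.
\end{abstract}

\maketitle

\section{Introduction}

One way to compare two unknotting operations is to ask how quickly each of them
can kill the Alexander polynomial. For crossing changes, the answer is the
\emph{algebraic unknotting number} $u_a(K)$, the least number of crossing
changes that take $K$ to a knot with Alexander polynomial one. Murakami
\cite{Mur} introduced this invariant through an operation on Seifert matrices,
and the geometric description comes from work of Fogel \cite{Fog} and Saeki
\cite{Sae}.

A crossing change is a full twist on two oppositely oriented strands. A
\emph{generalized crossing change}, studied by Mathieu and Domergue \cite{MD}
and by Livingston \cite{Liv}, is a full twist on any bundle of strands in which
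equally many run in each direction. Counting these moves instead gives the
\emph{algebraic untwisting number} $tu_a(K)$. Ince \cite{Ince} found knots of
arbitrarily large unknotting number that are unknotted by one generalized
crossing change. The main theorem of the same paper says that this advantage
disappears when the goal is Alexander polynomial one.

\begin{thm}[{\cite[Theorem 1.1 and Section 3]{Ince}}]\label{thm:main}
A knot $K\subset S^3$ can be taken to an Alexander polynomial-one knot by $u_+$
positive and $u_-$ negative generalized crossing changes if and only if it can
be taken to such a knot by $u_+$ positive and $u_-$ negative crossing changes.
Consequently $tu_a(K)=u_a(K)$.
\end{thm}

Ince's proof passes through dimension four. Freedman's theorem \cite{FQ} is used
to build a topological $4$-manifold from the twists. A theorem of Borodzik and
Friedl \cite{BF15} extracts from this manifold a presentation of the Blanchfield
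form of $K$, and a second theorem of theirs \cite{BF14} converts the
presentation into crossing changes. We know of no other proof in the literature.
The later papers \cite{McC,AIKRT} appeal to the work of Borodzik and Friedl, or
to Ince's theorem, when they pass from twists to crossing changes.

We prove Theorem \ref{thm:main} with none of these tools, by way of a stronger
statement in which the final knot is arbitrary.

\begin{thm}\label{thm:intro}
If a sequence of generalized crossing changes takes $K$ to $K'$, then a sequence
of crossing changes, with the same signs in the same order, takes $K$ to a knot
that has a Seifert matrix in common with $K'$.
\end{thm}

A full twist about a circle that misses a Seifert surface adds a matrix
$\pm vv^T$ to the Seifert matrix, and if the vector $v$ is primitive, twisting a
single band of the surface has the same effect. Both facts are known. McCoy
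\cite{McC} uses the first to study the algebraic genus. The second appears in
Ueki's work on $4$-moves \cite[proof of Lemma 5.3]{Uek}, and the idea of
realizing an operation on Seifert matrices by a crossing change goes back to
\cite{Mur,Fog,Sae}. What we add is the observation that the vectors for a whole
sequence of twists can be made primitive at no cost. When the surface is moved
off the twisting circles by the usual tubing construction, each tube carries a
curve that links the corresponding circle exactly once.

Section \ref{sec:prelim} fixes definitions and recalls, with proofs, the standard
facts that we need. Section \ref{sec:proof} proves both theorems. The examples
in \cite{Ince} that separate unknotting from untwisting are independent of
Theorem \ref{thm:main}, and we do not revisit them.

\textbf{Convention.} We work in the smooth category and with integer homology.
Knots are oriented, and Seifert surfaces are connected and oriented.

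\section{Preliminaries}\label{sec:prelim}

\subsection{Twisting}

Let $U\subset S^3$ be an oriented unknot bounding a disk $D$, and let $m$ be a
nonzero integer. Cut the open solid torus $S^3-U$ along $D$ and reglue it after
$m$ full right-handed turns. This gives an orientation-preserving diffeomorphism
\[
h\colon S^3-U\to S^3-U,
\]
the \emph{$m$-twist about $U$}, which describes the effect of $-1/m$-surgery on
$U$ \cite[Chapter 9]{Rol}. For disjoint oriented closed curves
$x,y\subset S^3-U$ we have
\begin{equation}\label{eq:lk}
\lk(h(x),h(y))=\lk(x,y)+m\lk(x,U)\lk(y,U).
\end{equation}
Indeed, if a strand of $x$ and a strand of $y$ cross $D$ with signs $\delta$ and
$\delta'$, the twist creates $2|m|$ crossings between them, which contribute
$m\delta\delta'$ to the linking number. Summing over all pairs of strands gives
\eqref{eq:lk}.

\begin{defn}
If $K\subset S^3-U$ is a knot with $\lk(K,U)=0$, then $h(K)$ is obtained from
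$K$ by a \emph{nullhomologous $m$-twist}. If in addition $D$ meets $K$
transversely in exactly two points, we speak of a \emph{two-strand $m$-twist}.
\end{defn}

Generalized crossing changes are the nullhomologous $\pm1$-twists, and crossing
changes are the two-strand $\pm1$-twists. For both, the sign of the move records
the handedness of the twist, so moves with the same $m$ have the same sign.

An isotopy of the link $K\cup U$ does not change the knot type of $h(K)$. In a
sequence of twists we may therefore perturb any twisting circle, and we may omit
isotopies between twists, provided that we move the later circles accordingly.

\subsection{Seifert matrices}

Let $F$ be a Seifert surface for $K$, and let $a_1,\dots,a_{2g}$ be curves that
form a basis of $H_1(F)$. The \emph{Seifert matrix} $V$ has entries
$\lk(a_j,a_k^+)$, where $a_k^+$ is the positive push-off of $a_k$. Up to a unit,
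the Alexander polynomial of $K$ is $\det(tV-V^T)$. The \emph{linking vector} of
an oriented circle $U\subset S^3-F$ is the column vector with entries
$\lk(a_j,U)$.

\begin{lem}\label{lem:matrix}
Let $U\subset S^3-F$ be an unknot with linking vector $v$, and let $h$ be the
$m$-twist about $U$. Then $h(F)$ is a Seifert surface for $h(K)$, and its Seifert
matrix in the basis $h(a_1),\dots,h(a_{2g})$ is $V+mvv^T$.
\end{lem}

\begin{proof}
The map $h$ is an orientation-preserving embedding of a neighborhood of $F$, so
it takes positive push-offs to positive push-offs. Apply \eqref{eq:lk} to
$x=a_j$ and $y=a_k^+$.
\end{proof}

\subsection{Primitive classes}

An element of a free abelian group is \emph{primitive} if it is not divisible by
any integer greater than one. Thus the linking vector of $U$ is primitive
whenever some closed curve on $F$ has linking number $\pm1$ with $U$. The next
fact is classical \cite[Proposition 6.2]{FM}, and we recall a standard argument
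for it.

\begin{lem}\label{lem:simple}
On a closed connected oriented surface $\Sigma$, every primitive class
$z\in H_1(\Sigma)$ is represented by a simple closed curve.
\end{lem}

\begin{proof}
Represent $z$ by $k$ disjoint oriented simple closed curves, with $k$ minimal. No
complementary region lies to the left of two curves or to the right of two
curves, since those curves could be banded together. No region has just one
boundary circle, since that curve could be discarded. Hence the oriented boundary
of each region is a difference of two of the curves, possibly equal. As $\Sigma$
is connected, all the curves are homologous. So $k$ divides $z$, and $k=1$.
\end{proof}

\section{Two strands suffice for the Seifert matrix}\label{sec:proof}

It takes no extra work to allow several full twists in each move, so we prove
Theorem \ref{thm:intro} in the following form.

\begin{thm}\label{thm:general}
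Let $K_0,\dots,K_n$ be knots such that $K_i$ is obtained from $K_{i-1}$ by a
nullhomologous $m_i$-twist for $1\le i\le n$. Then there are knots
$J_0=K_0,J_1,\dots,J_n$ such that $J_i$ is obtained from $J_{i-1}$ by a
two-strand $m_i$-twist, and $J_i$ has a Seifert matrix in common with $K_i$.
\end{thm}

The two-strand twists come from the following lemma.

\begin{lem}[{see \cite[proof of Lemma 5.3]{Uek}}]\label{lem:band}
Let $V$ be a Seifert matrix of a knot $J$, let $v$ be a primitive vector of the
same size, and let $m\ne0$. Then some two-strand $m$-twist takes $J$ to a knot
with Seifert matrix $V+mvv^T$.
\end{lem}

\begin{proof}
Let $V$ come from the surface $F$ and the basis $a_1,\dots,a_{2g}$, and cap off
$F$ abstractly with a disk to get a closed surface $\Sigma$. The intersection
form on $H_1(\Sigma)=H_1(F)$ is unimodular, so there is a class $z$ such that
$z\cdot a_j$ is the $j$th entry of $v$ for every $j$. Since $v$ is primitive, so
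is $z$. By Lemma \ref{lem:simple}, $z$ is represented by a simple closed curve,
which we isotope to cross the capping disk in a single arc. The rest of this
curve is a properly embedded arc $\alpha\subset F$ with
$\alpha\cdot a_j=z\cdot a_j$.

Thicken $\alpha$ in the direction normal to $F$ and extend it slightly past its
two ends. This gives a disk $D$ that meets $F$ exactly in $\alpha$ and meets $J$
transversely in the two ends of $\alpha$. Its boundary $U$ misses $F$, so
$\lk(J,U)=0$. For a suitable orientation of $D$ we have
$\lk(a_j,U)=\alpha\cdot a_j$ for all $j$, so $U$ has linking vector $v$. Now
apply Lemma \ref{lem:matrix}.
\end{proof}

It remains to see that an arbitrary sequence of nullhomologous twists acts through
primitive vectors.

\begin{prop}\label{prop:primitive}
Let $K_0,\dots,K_n$ be as in Theorem \ref{thm:general}. Then there are Seifert
matrices $V_i$ of $K_i$, all of one size, and primitive vectors $v_1,\dots,v_n$
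such that
\[
V_i=V_{i-1}+m_iv_iv_i^T\qquad(1\le i\le n).
\]
\end{prop}

\begin{proof}
Write $K_i=h_i(K_{i-1})$, where $h_i$ is the $m_i$-twist about $U_i$. Let $H_0$
be the identity, and let $H_i=h_i\circ\dots\circ h_1$ wherever this is defined.

We first pull the circles $U_i$ back to disjoint curves $c_i\subset S^3-K_0$.
Put $L_0=\emptyset$, and suppose inductively that $H_{i-1}$ is a diffeomorphism
from $S^3-(c_1\cup\dots\cup c_{i-1})$ onto the complement of a link $L_{i-1}$.
Perturb $U_i$ to miss $L_{i-1}$, and set
\[
c_i=H_{i-1}^{-1}(U_i),\qquad L_i=U_i\cup h_i(L_{i-1}).
\]
Then $H_i$ is a diffeomorphism from $S^3-(c_1\cup\dots\cup c_i)$ onto $S^3-L_i$,
and the induction continues. Since $\lk(K_{j-1},U_j)=0$, formula \eqref{eq:lk}
shows that each $h_j$ preserves linking numbers with the knot being twisted.
Hence
\[
\lk(K_0,c_i)=\lk(K_{i-1},U_i)=0.
\]

Next, choose a Seifert surface for $K_0$ that is transverse to
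$C=c_1\cup\dots\cup c_n$ and \emph{meets every $c_i$}. This can be arranged by
pushing a finger of the surface across each $c_i$. The signed count of
intersections with $c_i$ is zero. So as long as $c_i$ meets the surface, there
are two intersection points of opposite sign joined by an arc of $c_i$ whose
interior misses the surface. Remove small disks around these two points and attach
a thin tube around the arc. The result is a Seifert surface for $K_0$ with two
fewer intersections with $C$. Repeating this with thinner and thinner tubes, we
reach a Seifert surface $F$ disjoint from $C$. Every $c_i$ has received at least
one tube. A cross-section of that tube is a curve $\mu_i\subset F$ that bounds a
disk $E_i\subset S^3$ meeting $C$ transversely in a single point, which lies on
$c_i$.

Finally, let $F_i=H_i(F)$. This is a Seifert surface for $K_i$. Fix a basis of the
first homology of $F$, carry it to $F_i$ by $H_i$, and let $V_i$ be the resulting
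Seifert matrix. The surface $F_{i-1}$ misses $U_i=H_{i-1}(c_i)$, and
$F_i=h_i(F_{i-1})$. By Lemma \ref{lem:matrix},
$V_i=V_{i-1}+m_iv_iv_i^T$, where $v_i$ is the linking vector of $U_i$ with
respect to $F_{i-1}$. The curve $H_{i-1}(\mu_i)\subset F_{i-1}$ bounds the disk
$H_{i-1}(E_i)$, which meets $U_i$ transversely in one point. It therefore has
linking number $\pm1$ with $U_i$, and $v_i$ is primitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $V_i$ and $v_i$ from Proposition \ref{prop:primitive}. The knot $J_0=K_0$
has Seifert matrix $V_0$. If $J_{i-1}$ has Seifert matrix $V_{i-1}$, then by
Lemma \ref{lem:band} a two-strand $m_i$-twist takes it to a knot $J_i$ with
Seifert matrix $V_{i-1}+m_iv_iv_i^T=V_i$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:intro} and \ref{thm:main}]
Theorem \ref{thm:intro} follows by taking every $m_i$ to be $\pm1$. Knots with a
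common Seifert matrix have the same Alexander polynomial, which gives the ``only
if'' part of Theorem \ref{thm:main}. The ``if'' part holds because a crossing
change is a generalized crossing change of the same sign. Minimizing $u_++u_-$
gives $tu_a(K)=u_a(K)$.
\end{proof}

\begin{note*}
The \emph{algebraic surgery description number} $sd_a(K)$ is the least number of
nullhomologous $m$-twists, with $m$ allowed to vary, that take $K$ to an Alexander
polynomial-one knot. Allen, Ince, Kim, Ruppik and Turner \cite[Section 2]{AIKRT}
show that $u_a(K)\le 2\,sd_a(K)$. Theorem \ref{thm:general} shows that $sd_a(K)$
itself is always attained by two-strand $m$-twists.
\end{note*}

\end{document}
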